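\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\nsub}{\not\sqsubseteq}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\NV}{\mathsf{At_{nv}}}

\title[Dismatching in \EL\ via Small Witnesses]{Dismatching in \EL\ via Small
Witnesses: A Short Proof of NP-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dismatching extends unification in the Description Logic \EL\ by negative
constraints that have one ground side. Baader, Borgwardt, and Morawska proved
that it is NP-complete, by means of a nondeterministic rewriting system.
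We give a short, self-contained proof that needs neither rewriting nor
flattening. If a ground term $G$ is not subsumed by a term $H$, then $H$ has a
subsumer of size at most $|G|+1$ that does not subsume $G$ either. Guessing
such witnesses removes all negative constraints with a ground left-hand side
in one step. The remaining negative constraints are preserved when a solution
is generalized, and a direct induction generalizes every solution to a local
one.
\end{abstract}

\maketitle

\section{Introduction}

Description logics describe the notions of an application domain by concept
terms, which are compared by subsumption ($\sqsubseteq$). In the logic \EL,
these terms are formed from concept names with $\top$, conjunction, and
existential restriction. Unification~\cite{BN01} treats some of the names as
variables and asks for values that make two terms equivalent. It can reveal
that an ontology describes one notion twice. For instance, let
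$\mathsf{Pneumonia}$ and $\mathsf{Remedy}$ be the variables in
\begin{multline*}
  \mathsf{Drug}\sqcap\exists\mathsf{treats}.\mathsf{Pneumonia}\\
  \equiv^?\ \mathsf{Remedy}\sqcap\exists\mathsf{treats}.
  (\mathsf{Infection}\sqcap\exists\mathsf{site}.\mathsf{Lung}).
\end{multline*}
The intended solution maps them to
$\mathsf{Infection}\sqcap\exists\mathsf{site}.\mathsf{Lung}$ and
$\mathsf{Drug}$. Another solution maps $\mathsf{Remedy}$ to
$\mathsf{Drug}\sqcap\exists\mathsf{treats}.\mathsf{Infection}$, although not
every remedy treats an infection. The negative constraint
$\mathsf{Remedy}\nsub^?\exists\mathsf{treats}.\mathsf{Infection}$ excludes it.

Unification in \EL\ is NP-complete. The upper bound holds because solvable
problems have \emph{local} solutions, which are assembled from pieces of the
input~\cite{BM10a,BM10b}. Baader, Borgwardt, and Morawska~\cite{BBM16} showed
that negative constraints destroy this property. Their main theorem states
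that solvability is nevertheless NP-complete for \emph{dismatching problems},
in which one side of each negative constraint is ground, i.e., free of
variables. Their proof transforms the input into a flat problem with six
rewrite rules, and shows that these rules terminate in polynomial time and are
sound and complete. It obtains a local solution from the SAT encoding
of~\cite{BM10b}, and needs a further induction to recover the ground terms that
flattening has taken apart.

In the present paper, we derive the theorem from two observations. Let $G$ be
ground.
\begin{enumerate}
\item A constraint $G\nsub^?D$ can be traded for a \emph{positive} constraint
  $D\sqsubseteq^?W$, where $W$ is a ground term with $G\nsub W$. It suffices to
  consider terms $W$ of size at most $|G|+1$, so $W$ can be guessed.
\item A constraint $C\nsub^?G$ stays true when the values of the variables
  become more general. The usual passage from a solution to a local solution
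  is such a generalization, and it works without flattening.
\end{enumerate}
The first observation replaces the rewriting system and its analysis. The
second has a short direct proof, which replaces the appeal to the SAT
encoding. We prove everything that we use, except for the NP-hardness of
\textsc{Set Splitting}.

Section~\ref{sec:sub} recalls \EL, and Section~\ref{sec:local} defines
dismatching and local solutions. Section~\ref{sec:main} proves the two
observations and the theorem. Section~\ref{sec:related} attributes the
ingredients to earlier work, and Section~\ref{sec:concl} concludes.

\section{Subsumption in \EL}\label{sec:sub}

An \emph{atom} is a concept name or an existential restriction $\exists r.C$,
where $r$ is a role name and $C$ a term. A \emph{(concept) term} is a finite
conjunction of atoms, called its \emph{top-level atoms}. We read conjunctions
as sets and write $\top$ for the empty one. The \emph{size} $|C|$ counts the
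occurrences of concept names and of $\exists$ in $C$. The \emph{role depth}
$\rd(C)$ is the nesting depth of $\exists$ in $C$.

An interpretation $\I$ has a non-empty domain, and assigns a subset $A^\I$ of
it to each concept name $A$ and a binary relation $r^\I$ to each role name~$r$.
Conjunction is interpreted as intersection, $\top$ as the whole domain, and
$\exists r.C$ as the set of elements with an $r^\I$-successor in $C^\I$. We
write $C\sqsubseteq D$, and say that $D$ \emph{subsumes} $C$, if
$C^\I\subseteq D^\I$ for all $\I$. Equivalence $C\equiv D$ means subsumption in
both directions. Clearly, $\sqsubseteq$ is a preorder, the constructors are
monotone, and $C\sqsubseteq D$ holds iff every top-level atom of $D$
subsumes~$C$. For subsumption by an atom, there is the following standard
characterization~\cite{BKM99,BM10a}.

\begin{lem}\label{lem:sub}
Let $C,D$ be terms and $A$ a concept name.
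\begin{enumerate}
\item[(a)] $C\sqsubseteq A$ iff $A$ is a top-level atom of $C$.
\item[(b)] $C\sqsubseteq\exists r.D$ iff $C$ has a top-level atom
  $\exists r.C'$ with $C'\sqsubseteq D$.
\end{enumerate}
\end{lem}

\begin{proof}
The ``if'' directions are clear. For the converse, let the domain of $\I$ be
the set of all terms. Put $C\in A^\I$ iff $A$ is a top-level atom of $C$, and
$(C,C')\in r^\I$ iff $\exists r.C'$ is a top-level atom of $C$. Induction on
role depth shows that $C\in C^\I$, and that $C\in D^\I$ implies
$C\sqsubseteq D$. Hence $C\sqsubseteq D$ is equivalent to $C\in D^\I$, and (a)
and (b) follow from the definition of $\I$.
\end{proof}

We note two consequences, of which the second follows by induction on
$\rd(D)$.
\begin{enumerate}
\item[(P)] An atom that subsumes $C_1\sqcap\dots\sqcap C_k$ subsumes one of the
  terms $C_i$.
\item[(R)] If $C\sqsubseteq D$, then $\rd(D)\le\rd(C)$.
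\end{enumerate}

\section{Dismatching and local solutions}\label{sec:local}

The concept names are divided into \emph{variables} and \emph{constants}, and
terms without variables are \emph{ground}. Each problem comes with a finite
signature $\Sigma$, and all terms are taken over $\Sigma$. A
\emph{substitution} maps the variables of $\Sigma$ to ground terms over
$\Sigma$, and is extended homomorphically to all terms.

\begin{defi}
A \emph{disunification problem} $\Gamma$ is a finite set of
\emph{subsumptions} $C\sqsubseteq^?D$ and \emph{dissubsumptions} $C\nsub^?D$. A
substitution $\sigma$ solves these constraints if
$\sigma(C)\sqsubseteq\sigma(D)$ and $\sigma(C)\nsub\sigma(D)$, respectively. It
is a \emph{solution} of $\Gamma$ if it solves all of them. A dissubsumption
$C\nsub^?D$ is \emph{left-ground} if $C$ is ground, and \emph{right-ground} if
$D$ is ground. We call $\Gamma$ a \emph{dismatching problem} if each of its
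dissubsumptions is left-ground or right-ground. \emph{Dismatching} is the task
of deciding whether such a problem has a solution.
\end{defi}

Let $\Sub(\Gamma)$ be the least set that contains both sides of every
constraint in $\Gamma$, the top-level atoms of each of its elements, and $C$
whenever it contains $\exists r.C$. This set has linearly many elements. The
atoms in $\Sub(\Gamma)$ that are not variables form the set $\NV(\Gamma)$.

\begin{defi}\label{def:local}
An \emph{assignment} $S$ for $\Gamma$ gives each variable $X$ a set
$S_X\subseteq\NV(\Gamma)$. It is \emph{acyclic} if the relation ``$Y$ occurs in
an atom of $S_X$'' between variables has no cycle. In this case, the recursion
\[ \sigma_S(X):=\bigsqcap_{E\in S_X}\sigma_S(E) \]
defines a substitution. Substitutions of this form are called \emph{local}
for~$\Gamma$.
\end{defi}

This is the notion used in~\cite{BBM16}, except that we do not require $\Gamma$
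to be flat. For $C\in\Sub(\Gamma)$, let $S[C]$ arise from the set of top-level
atoms of $C$ by replacing each variable $X$ in this set with the elements of
$S_X$. Then $S[C]\subseteq\NV(\Gamma)$ and
\begin{equation}\label{eq:top}
  \sigma_S(C)=\bigsqcap_{E\in S[C]}\sigma_S(E),
\end{equation}
where every conjunct on the right is an atom. Although the terms $\sigma_S(C)$
can be exponentially large, they can be compared without writing them down.

\begin{lem}\label{lem:check}
Given $\Gamma$ and an assignment $S$, one can decide in polynomial time whether
$S$ is acyclic and $\sigma_S$ solves $\Gamma$.
\end{lem}

\begin{proof}
Acyclicity is a graph search. Let $\sigma=\sigma_S$ and $C,D\in\Sub(\Gamma)$.
By \eqref{eq:top} and Lemma~\ref{lem:sub}, $\sigma(C)\sqsubseteq\sigma(D)$
holds iff all constants in $S[D]$ belong to $S[C]$ and, for each
$\exists r.E'\in S[D]$, there is $\exists r.F'\in S[C]$ with
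$\sigma(F')\sqsubseteq\sigma(E')$. This recursion is well-founded since
$\rd(\sigma(E'))<\rd(\sigma(D))$, and it only visits pairs of elements of
$\Sub(\Gamma)$. If results are stored, each of these quadratically many pairs
is evaluated at most once.
\end{proof}

In particular, subsumption between ground terms is decidable in polynomial
time.

\section{Reducing dismatching to local solvability}\label{sec:main}

We first eliminate the left-ground dissubsumptions, and then show that local
solutions suffice for the problems that remain.

\subsection{Left-ground dissubsumptions}

The point of the next lemma is that its size bound does not depend on $H$.

\begin{lem}\label{lem:witness}
Let $G,H$ be ground terms with $G\nsub H$. Then there is a ground term $W$ such
that
\[ H\sqsubseteq W,\qquad G\nsub W,\qquad |W|\le|G|+1. \]
\end{lem}

\begin{proof}
We use induction on $|G|$. Choose a top-level atom $E$ of $H$ with $G\nsub E$.
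If $E$ is a constant, take $W:=E$. Otherwise $E=\exists r.H'$. Let
$\exists r.G_1,\dots,\exists r.G_k$, with $k\ge0$, be all top-level atoms of
$G$ that begin with $\exists r$. For each $i$ we have $G_i\nsub H'$, so
induction yields a ground term $W_i$ with $H'\sqsubseteq W_i$, $G_i\nsub W_i$,
and $|W_i|\le|G_i|+1$. Put
\[ W:=\exists r.(W_1\sqcap\dots\sqcap W_k). \]
Then $H\sqsubseteq\exists r.H'\sqsubseteq W$. No $G_i$ is subsumed by
$W_1\sqcap\dots\sqcap W_k$, and thus $G\nsub W$ by Lemma~\ref{lem:sub}(b).
Finally, $|W|\le1+\sum_{i=1}^k(|G_i|+1)\le1+|G|$.
\end{proof}

\begin{defi}
A \emph{reduct} of a dismatching problem $\Gamma$ is obtained by replacing each
left-ground dissubsumption $G\nsub^?D$ with a subsumption $D\sqsubseteq^?W$,
for some ground term $W$ with $G\nsub W$ and $|W|\le|G|+1$.
\end{defi}

A reduct has polynomial size, and all its dissubsumptions are right-ground.

\begin{lem}\label{lem:reduct}
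A substitution solves a dismatching problem $\Gamma$ iff it solves some reduct
of~$\Gamma$.
\end{lem}

\begin{proof}
If $G\nsub\sigma(D)$, then Lemma~\ref{lem:witness} with $H:=\sigma(D)$ provides
a suitable $W$. Conversely, $\sigma(D)\sqsubseteq W$ and $G\nsub W$ imply
$G\nsub\sigma(D)$ by transitivity.
\end{proof}

\subsection{Right-ground dissubsumptions}

We now generalize a given solution, keeping only what it says about the atoms
of the problem.

\begin{lem}\label{lem:local}
Let $\gamma$ be a solution of a disunification problem $\Gamma$. Then there is
a local substitution $\sigma$ that solves all subsumptions in $\Gamma$ and
satisfies $\gamma(C)\sqsubseteq\sigma(C)$ for all terms $C$. Moreover, $\sigma$
solves every right-ground dissubsumption that $\gamma$ solves.
\end{lem}

\begin{proof}
Define
\[ S_X:=\{E\in\NV(\Gamma)\mid\gamma(X)\sqsubseteq\gamma(E)\}. \]
If $Y$ occurs in $E\in S_X$, then it occurs below an existential restriction,
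and so $\rd(\gamma(Y))<\rd(\gamma(E))\le\rd(\gamma(X))$ by (R). Hence $S$ is
acyclic. Let $\sigma:=\sigma_S$.

We have $\gamma(X)\sqsubseteq\sigma(X)$ by induction on $\rd(\gamma(X))$: for
every $E\in S_X$, the induction hypothesis and monotonicity give
$\gamma(X)\sqsubseteq\gamma(E)\sqsubseteq\sigma(E)$. By monotonicity,
$\gamma(C)\sqsubseteq\sigma(C)$ for all terms $C$. For ground $G$, it follows
that $\gamma(C)\nsub G$ implies $\sigma(C)\nsub G$, which is the last claim.

To see that $\sigma$ solves the subsumptions, we show for all
$C,D\in\Sub(\Gamma)$ that
\[ \gamma(C)\sqsubseteq\gamma(D)\quad\text{implies}\quad
   \sigma(C)\sqsubseteq\sigma(D), \]
by induction on $\rd(\gamma(D))$. By \eqref{eq:top}, it suffices to prove
$\sigma(C)\sqsubseteq\sigma(E)$ for each $E\in S[D]$. The definition of $S$
yields $\gamma(C)\sqsubseteq\gamma(D)\sqsubseteq\gamma(E)$. Since $\gamma(E)$
is an atom, (P) gives a top-level atom $F$ of $C$ with
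$\gamma(F)\sqsubseteq\gamma(E)$. By Lemma~\ref{lem:sub}, one of the following
cases applies.
\begin{itemize}
\item $F$ is a variable. Then $E\in S_F$, so $\sigma(E)$ is a conjunct of
  $\sigma(F)$.
\item $F$ is a constant and $E=F$.
\item $F=\exists r.F'$ and $E=\exists r.E'$ with
  $\gamma(F')\sqsubseteq\gamma(E')$. By (R), we have
  $\rd(\gamma(E'))<\rd(\gamma(E))\le\rd(\gamma(D))$, so induction gives
  $\sigma(F')\sqsubseteq\sigma(E')$.
\end{itemize}
In each case, $\sigma(C)\sqsubseteq\sigma(F)\sqsubseteq\sigma(E)$.
\end{proof}

\begin{exa}
The problem
\[ \{X\sqsubseteq^?B,\ \ A\sqcap B\sqcap C\sqsubseteq^?X,\ \
   \exists r.X\sqsubseteq^?Y,\ \ \top\nsub^?Y,\ \ Y\nsub^?\exists r.B\}, \]
with constants $A,B,C$, is shown in~\cite{BBM16} to have no local solution. It
is solved by $\gamma(X)=A\sqcap B\sqcap C$ and
$\gamma(Y)=\exists r.(A\sqcap C)$. For $\top\nsub\gamma(Y)$,
Lemma~\ref{lem:witness} produces $W=\exists r.\top$, so the reduct contains
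$Y\sqsubseteq^?\exists r.\top$ in place of $\top\nsub^?Y$.
Lemma~\ref{lem:local} then generalizes $\gamma(Y)$ to $\exists r.\top$ and
leaves $\gamma(X)$ unchanged.
\end{exa}

\subsection{Complexity}

These lemmas yield the main result of~\cite{BBM16}.

\begin{thm}\label{thm:main}
Dismatching in \EL\ is NP-complete.
\end{thm}

\begin{proof}
Given $\Gamma$, guess a reduct $\Gamma'$ and an assignment $S$ for $\Gamma'$,
and accept iff $S$ is acyclic and $\sigma_S$ solves $\Gamma'$. The guesses have
polynomial size. All tests, including the conditions $G\nsub W$ in the
definition of a reduct, take polynomial time by Lemma~\ref{lem:check}. If the
algorithm accepts, then $\sigma_S$ solves $\Gamma$ by Lemma~\ref{lem:reduct}.
If $\Gamma$ is solvable, then by the same lemma so is some reduct. This reduct
has only right-ground dissubsumptions, and hence has a local solution by
Lemma~\ref{lem:local}. Thus some run accepts.

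For hardness, we use the NP-complete problem \textsc{Set
Splitting}~\cite[SP4]{GJ79}: given subsets $V_1,\dots,V_m$ of a finite set $V$,
is there a map $c\colon V\to\{A,B\}$ that takes both values on each $V_j$?
Regard the elements of $V$ as variables and $A,B$ as constants, and take the
subsumptions
\[ \exists r.A\sqcap\exists r.B\sqsubseteq^?\exists r.X,\qquad
   \bigsqcap_{Y\in V_j}Y\sqsubseteq^?A,\qquad
   \bigsqcap_{Y\in V_j}Y\sqsubseteq^?B \]
for all $X\in V$ and $1\le j\le m$. By Lemma~\ref{lem:sub}, a map
$c\colon V\to\{A,B\}$, read as a substitution, solves them iff it takes both
values on each $V_j$. If $\sigma$ is an arbitrary solution, then the
constraints of the first kind let us choose $c(X)\in\{A,B\}$ with
$c(X)\sqsubseteq\sigma(X)$. This map $c$ solves the constraints of the first
kind, and by monotonicity also the others.
\end{proof}

\subsection{Flat problems}

The proof of the theorem is complete. For use with the algorithms
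of~\cite{BBM16}, we also recover the reduction in the form stated there. A
problem is \emph{flat} if $C$ is a concept name in each of its atoms
$\exists r.C$, and the right-hand side of each subsumption is an atom.
\emph{Local disunification} asks whether a flat disunification problem has a
local solution. It is NP-complete: it is in NP by Lemma~\ref{lem:check}, and in
the hardness proof above the problem is flat and the maps $c$ are local.

\begin{cor}
A dismatching problem $\Gamma$ can be transformed in nondeterministic
polynomial time into a flat disunification problem $\Gamma''$ such that every
solution of $\Gamma''$ solves $\Gamma$ and, if $\Gamma$ is solvable, some run
produces a problem $\Gamma''$ with a local solution.
\end{cor}

\begin{proof}
Guess a reduct $\Gamma'$. Working from the inside out, replace each atom
$\exists r.C$, where $C$ is not a concept name, by $\exists r.X_C$ for a new
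variable $X_C$, and add the \emph{definitions} $X_C\sqsubseteq^?C$ and
$C\sqsubseteq^?X_C$. Then split each subsumption into one subsumption for each
top-level atom of its right-hand side. This gives $\Gamma''$. A substitution
that solves the definitions solves a constraint of $\Gamma'$ iff it solves its
translation. Hence solutions of $\Gamma''$ solve $\Gamma'$, and thus $\Gamma$.

If $\Gamma$ is solvable, choose $\Gamma'$ to have a solution $\gamma$, and
extend $\gamma$ to $\Gamma''$ by $\gamma(X_C):=\gamma(C)$.
Lemma~\ref{lem:local}, applied to $\Gamma''$, yields a local $\sigma$ that
solves all subsumptions of $\Gamma''$, including the definitions. It also
solves the dissubsumptions of $\Gamma'$, which are right-ground and solved by
$\gamma$, and therefore it solves their translations.
\end{proof}

\section{Related work}\label{sec:related}

Theorem~\ref{thm:main}, and the plan of reducing dismatching to local
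solvability, are due to Baader, Borgwardt, and Morawska~\cite{BBM16}; theirs is
the only earlier proof that we know of. Their rule \emph{Solving Left-Ground
Dissubsumptions} can be viewed, in hindsight, as building a witness one level
at a time from new variables. The contribution of the present paper is to guess
the entire witness as a ground term in advance, and to carry out the rest of
the argument on unflattened terms.

The construction in Lemma~\ref{lem:witness} is the classical construction of
distinguishing formulas of Hennessy and Milner~\cite{HM85}, restricted to \EL.
Its size bound is linear because $G$ is a tree. A pruning argument of the same
kind, for the failure of simulations, is used by ten Cate, Funk, Jung, and
Lutz~\cite{CFJL23} in the context of concept learning. We claim no novelty for
the lemma in isolation.

The assignment in Lemma~\ref{lem:local} comes from Baader and
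Morawska~\cite{BM10b}, who show for flat problems that it is acyclic and
preserves subsumptions. Our induction resembles the soundness proof for the SAT
encoding (see also \cite[Section~6.1]{BBM16}), but works directly with $\gamma$
instead of a propositional valuation. The use of
$\gamma(C)\sqsubseteq\sigma(C)$ to preserve right-ground dissubsumptions is
taken from~\cite{BBM16}. Lemma~\ref{lem:check} is an instance of the
tractability of subsumption with respect to acyclic terminologies~\cite{Baa03}.
NP-hardness is known already for matching in \EL~\cite{Kue01}, and our choice
gadget is adapted from the reductions known for that problem.

\section{Conclusions}\label{sec:concl}

We have shown that a certificate for dismatching in \EL\ consists of one
linear-size ground term for each left-ground dissubsumption, together with an
acyclic assignment. The argument also shows where groundness is needed. If
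$\gamma$ solves an arbitrary dissubsumption $C\nsub^?D$, there is still a
ground term $W$ with $\gamma(D)\sqsubseteq W$ and $\gamma(C)\nsub W$, so the
constraint can be replaced by $D\sqsubseteq^?W$ and the right-ground constraint
$C\nsub^?W$. However, Lemma~\ref{lem:witness} then bounds $|W|$ only by
$|\gamma(C)|+1$, which depends on the unknown solution. If some solution always
admitted witnesses whose size is bounded by a computable function of the input,
then general disunification in \EL\ would be decidable. This question of
decidability was raised in~\cite{BBM16}, and we do not settle it here.

\end{document}
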